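# The Optimal Cost of Approximate Differential Privacy in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimum noise magnitude ($m=1$) and noise power ($m=2$), denoted $V_m(\epsilon,\delta)$, needed to release a $d$-dimensional query of $\ell^1$ sensitivity $\Delta$ under $(\epsilon,\delta)$-differential privacy. Geng and Viswanath determined these within factors of $8.49$ and $113$ as $(\epsilon,\delta)\to(0,0)$. We close both gaps and drop the assumption that $\epsilon$ is small. If $\delta\to0$ and $\epsilon=o(\log\frac1\delta)$, then, uniformly in $d$ and $\Delta$,
$$V_m(\epsilon,\delta)=(1+o(1))\,\psi_m\!\Big(\frac{e^\epsilon-1}{2\delta}\Big)V_m(\epsilon,0)$$
for an explicit function $\psi_m$. In high dimensions, independent truncated Laplacian noise attains this cost. The formula fails at $\epsilon=(2m+1)\log\frac1\delta$. We also determine $V_m$ within absolute constant factors for all $\epsilon,\delta,d,\Delta$.

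## I. Introduction

Differential privacy [1] limits how much the distribution of a released statistic may depend on one individual. Its approximate version [2] has a multiplicative parameter $\epsilon$ and an additive parameter $\delta$. A basic question is how much noise the second parameter saves.

Geng and Viswanath [3] studied this question for integer-valued and histogram-like queries. They showed that as $(\epsilon,\delta)\to(0,0)$, the better of the uniform and discrete Laplacian mechanisms is within a constant factor of optimal. Geng, Ding, Guo and Kumar [4] later found the sharp constant for a single query, again for small $\epsilon$ and $\delta$.

In this work we find the sharp constant in every dimension, for $\epsilon$ as large as $o(\log\frac1\delta)$. We show that $\log\frac1\delta$ is the scale at which this answer breaks down. We also show that, up to constants, $(\epsilon,\delta)$-differential privacy reduces to its two special cases for all values of the parameters.

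### A. Summary of Our Results

Let $u=\frac{e^\epsilon-1}{2\delta}$, and define
$$\psi_1(u)=1-\frac{\log(1+u)}{u},\qquad \psi_2(u)=1-\frac{\log(1+u)+\frac12\log^2(1+u)}{u},$$
with $\psi_m(\infty)=1$. For $m\in\{1,2\}$ we prove the following.

- **High privacy** (Corollary 5). For all $d$ and $\Delta$,
$$V_m(\epsilon,\delta)=d\,m!\,(\Delta/\epsilon)^m\,\psi_m(u)\,\big(1+O((\epsilon+\delta)^2)\big).$$
- **Small $\delta$** (Theorem 6, the main result). If $\delta\to0$ and $\epsilon=o(\log\frac1\delta)$, then $V_m(\epsilon,\delta)\sim\psi_m(u)V_m(\epsilon,0)$, uniformly in $d$ and $\Delta$.
- **The end of the range** (Theorems 7 and 8). For real-valued queries and $m=1$, this formula holds throughout $\epsilon\le\log\frac1\delta$. It fails at $\epsilon=3\log\frac1\delta$ for $m=1$, and at $\epsilon=5\log\frac1\delta$ for $m=2$.
- **All parameters** (Theorem 11). With absolute constants,
$$V_m(\epsilon,\delta)=\Theta\big(\min\{(1-\delta)V_m(\epsilon,0),\,V_m(0,\delta)\}\big),$$
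and we give an explicit expression for this quantity.

Two questions remain open. We obtain exact optima at fixed parameters only in the cases of Corollary 4. We also do not locate the precise point at which the main formula first fails.

### B. Related Work

Geng, Ding, Guo and Kumar [4] analyze the truncated Laplacian mechanism for a single real-valued query, and the functions $\psi_m$ come from their cost formulas. Their bounds match in high privacy limits. For fixed $\epsilon$ and $\delta\to0$, their bounds on the noise magnitude differ by the factor $(e^\epsilon-1)/\epsilon$. Selvi, Liu and Wiesemann [5] compute the scalar optimum numerically.

Awan and Ramasethu [6] find the stochastically smallest integer noise for $d=\Delta=1$. Awan and Dong [7] build product noise for $\ell^1$ sensitivity from group privacy. Section III combines these two ideas with a rounding argument. The half-line constraints behind the lower bounds of [3], [4], [6] suffice there, but not in Sections IV and V.

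For $\delta=0$, Geng and Viswanath [8] prove that the staircase mechanism is optimal for a single query. Kulesza, Suresh and Wang [9] extend this to every dimension when the cost is the sensitivity norm. Melbourne, Diaz and Asoodeh [10] treat all increasing functions of that norm. For $\ell^2$ sensitivity, Wei, Bienstock and Polychroniadou [11] show that Gaussian noise is optimal as $d\to\infty$ when $\delta$ is small.

Our proofs borrow several further ideas:

- Volume lower bounds go back to Hardt and Talwar [12].
- Conversions of approximate to pure privacy for very small $\delta$ appear in [13], among other places.
- The random shift in Appendix C is the optimal input of Verdú's exponential noise channel [14].
- Appendix D uses the standard conversion from Rényi privacy [15].

### C. Organization

Section II sets up the problem. Section III treats the high privacy regime, Section IV treats small $\delta$, and Section V treats arbitrary parameters. The longer proofs are in the appendices.

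## II. Problem Formulation

Throughout, $\|\cdot\|$ is the $\ell^1$ norm and logarithms are natural. We take $\epsilon\ge0$ and $0\le\delta<1$, not both zero. The letters $c,C$ denote positive constants, which are absolute unless stated otherwise.

### A. Cost-Minimization Formulation

A query takes values in $\mathbb Z^d$, and its values on neighboring datasets differ in norm by at most a positive integer $\Delta$. Adding noise $X\sim\mathcal P$ is $(\epsilon,\delta)$-differentially private for all such queries exactly when
$$\mathcal P(S)\le e^\epsilon\,\mathcal P(S+v)+\delta\qquad\text{for all }S\subseteq\mathbb Z^d,\ v\in\mathbb Z^d,\ \|v\|\le\Delta.\tag{1}$$
We call such $\mathcal P$ *feasible*. With $\mathcal L_m(x)=\sum_i|x_i|^m$, let
$$V_m(\epsilon,\delta)=\inf\{\mathbb E\,\mathcal L_m(X):\mathcal P\text{ feasible}\},\qquad V_m(0,0)=\infty.$$
Iterating (1) gives the group privacy inequality
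$$\mathcal P(S)\le e^{j\epsilon}\mathcal P(S+v)+\delta\sum_{i=0}^{j-1}e^{i\epsilon}\qquad(\|v\|\le j\Delta).\tag{2}$$

Lower bounds on $V_m$ also apply to the worst-case cost of mechanisms whose noise depends on the query value $q\in\mathbb Z^d$. This follows by the usual averaging argument. The average of the noise laws over $q\in[-n,n]^d$ satisfies (1) with $\delta+o(1)$. These averages have bounded cost, so they are tight, and any limit point is feasible.

For $\epsilon>0$ put $b=e^{-\epsilon}$ and $\lambda=e^{-\epsilon/\Delta}$. The discrete Laplacian mechanism has mass function proportional to $\lambda^{\|x\|}$ and is feasible with $\delta=0$. Write $\mu_k$ for the $k$th absolute moment of one of its coordinates, so that
$$\mu_1=\frac{2\lambda}{1-\lambda^2}=\frac1{\sinh(\epsilon/\Delta)},\qquad \mu_2=\frac{2\lambda}{(1-\lambda)^2},\qquad \mu_m\le m!\,(\Delta/\epsilon)^m .$$
Let $B_n$ be the number of points of $\mathbb Z^d$ with norm at most $n$.

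### B. Real-Valued Queries

Let $\bar V_m(\epsilon,\delta)$ be the corresponding optimum on $\mathbb R^d$ with sensitivity $1$.

**Lemma 1.** *Let $U=(V_m/d)^{1/m}$ and $\bar U=(\bar V_m/d)^{1/m}$. Then*
$$(\Delta-d)\bar U-\tfrac12\le U\le\Delta\bar U+\tfrac12 .$$
*In particular, $V_m/\Delta^m\to\bar V_m$ as $\Delta\to\infty$.*

*Proof.* Scaling a feasible real noise by $\Delta$ and rounding gives a feasible integer noise. Conversely, let $\Delta>d$, and add to a feasible integer noise an independent $\omega$ uniform on $[-\frac12,\frac12)^d$. For real $v$ with $\|v\|\le\Delta-d$, write $\omega+v=\omega'+w$, with $\omega'$ in the same cube and $w\in\mathbb Z^d$. Then $\omega'$ is uniform and $\|w\|\le\Delta$. Applying (1) for each $\omega$ and integrating gives privacy for the shift $v$. Each construction moves a coordinate by at most $\frac12$, so Minkowski's inequality finishes the proof. ∎

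## III. $(\epsilon,\delta)$-Differential Privacy in the High Privacy Regime

### A. Upper Bound: Truncated Discrete Laplacian Mechanism

Let $\Gamma(z)=e^{-\epsilon}(z-\delta)_+$. Let $Y_{\epsilon,\delta}$ be the symmetric integer random variable whose tail $g(t)=\Pr[Y_{\epsilon,\delta}\ge t]$ satisfies
$$g(1)=\frac{1-\delta}{1+e^\epsilon},\qquad g(t+1)=\Gamma(g(t))\quad(t\ge1).$$
This is the noise of [6]. Since $g(0)=1-g(1)$, the recursion also holds at $t=0$. Put
$$K_m(\epsilon,\delta)=\mathbb E|Y_{\epsilon,\delta}|^m,\qquad \delta_\Delta=\delta\Big/\sum_{i=0}^{\Delta-1}e^{i\epsilon/\Delta}.$$
The *truncated mechanism* adds an independent copy of $Y_{\epsilon/\Delta,\delta_\Delta}$ to each coordinate. For $\delta=0$ it is the discrete Laplacian mechanism, and its cost decreases with $\delta$.

**Theorem 2.** *The truncated mechanism is feasible. Hence $V_m(\epsilon,\delta)\le dK_m(\epsilon/\Delta,\delta_\Delta)$.*

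*Proof.* Let $p$ be the mass function of $Y_{\epsilon,\delta}$. Since $\Gamma$ is $e^{-\epsilon}$-Lipschitz, $p(t+1)\le e^{-\epsilon}p(t)$ for $t\ge0$. Hence
$$\sum_{t\in\mathbb Z}\big(p(t)-e^\epsilon p(t+1)\big)_+=g(0)-e^\epsilon g(1)=\delta.$$
Applied with the parameters $(\epsilon/\Delta,\delta_\Delta)$, this shows that the truncated mechanism is $(\epsilon/\Delta,\delta_\Delta)$-private for shifts of norm one. Group privacy over $\Delta$ such shifts gives (1). ∎

### B. Lower Bound

**Theorem 3.** *For all parameters, $V_m(\epsilon,\delta)\ge d\Delta^m\big(K_m(\epsilon,\delta)-\frac{m-1}4\big)$. If $\Delta=1$, the term $\frac{m-1}4$ can be omitted.*

*Proof.* Let $X'$ be feasible for $d=\Delta=1$, and put $G(t)=\frac12(\Pr[X'\ge t]+\Pr[X'\le-t])$. By (1), $G(t+1)\ge\Gamma(G(t))$. With $G(0)=1-G(1)$ this gives $G(1)\ge g(1)$, and then $G(t)\ge g(t)$ for all $t\ge1$. Thus $\mathbb E|X'|^m\ge K_m$.

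For a general feasible $X$, take $X'=\lfloor(X_i+\omega)/\Delta\rfloor$, with $\omega$ independent and uniform on $\{0,\dots,\Delta-1\}$. This is feasible for sensitivity one. Given $X_i$, it has mean $X_i/\Delta$ and is supported on two consecutive integers. Hence $\mathbb E|X'|=\mathbb E|X_i|/\Delta$ and $\mathbb EX'^2\le\mathbb EX_i^2/\Delta^2+\frac14$. When $\Delta=1$ we have $X'=X_i$. Sum over $i$. ∎

### C. Comparison of Lower Bound and Upper Bound

**Corollary 4.** *If $\Delta=1$, the truncated mechanism is exactly optimal for all $\epsilon,\delta,d$. If $\frac1{2\delta}$ is an integer, then $V_1(0,\delta)=\frac{d\Delta}{4\delta}$ for all $d,\Delta$, so the uniform mechanism of [3] is exactly optimal for this cost.*

*Proof.* The first claim is immediate. For the second, $K_1(0,\delta)=\sum_{t\ge1}(1-(2t-1)\delta)_+=\frac1{4\delta}$, and likewise $K_1(0,\delta/\Delta)=\frac\Delta{4\delta}$. ∎

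Let $T_m=m!\,\psi_m(u)/\epsilon^m$. At $\epsilon=0$ we use the limits $T_1=\frac1{4\delta}$ and $T_2=\frac1{12\delta^2}$.

**Corollary 5.** *If $\epsilon+\delta\le1$, then $V_m(\epsilon,\delta)$ and the cost of the truncated mechanism are both*
$$d\Delta^mT_m\big(1+O((\epsilon+\delta)^2)\big),$$
*with an absolute implied constant. Moreover, $T_m\ge c(\epsilon+\delta)^{-m}$.*

*Proof.* See Appendix A. ∎

## IV. $(\epsilon,\delta)$-Differential Privacy for Small $\delta$

### A. The Optimal Cost

Let $M=d\mu_1/\Delta$ be the expected norm of the Laplacian noise in units of the sensitivity. Since $M\ge d/\sinh\epsilon$, it is large when $\epsilon$ is small, and also when $\epsilon$ is bounded and $d$ is large.

**Theorem 6.** *Consider any sequence of parameters $(\epsilon,\delta,d,\Delta)$ with $\epsilon,\delta>0$, $\delta\to0$ and $\epsilon/\log\frac1\delta\to0$. For $m\in\{1,2\}$,*
$$V_m(\epsilon,\delta)\sim\psi_m(u)\,V_m(\epsilon,0).\tag{3}$$
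*If also $M\to\infty$, then $V_m(\epsilon,\delta)\sim\psi_m(u)\,d\mu_m$, and the truncated mechanism is asymptotically optimal.*

*Proof.* See Appendix B. ∎

By Lemma 1, the theorem also holds for $\bar V_m$, with $M=d/\epsilon$ and $\mu_m=m!/\epsilon^m$. Choosing $\delta$ small enough shows that
$$\bar V_m(\epsilon,0)\sim d\,m!/\epsilon^m\qquad\text{whenever }d/\epsilon\to\infty.\tag{4}$$

### B. The Range of $\epsilon$

**Theorem 7.** *Let $\epsilon>0$ and $\delta\to0$. If $\epsilon\le\log\frac1\delta$, with $d$ arbitrary, or if $d$ is bounded, with $\epsilon$ arbitrary, then $\bar V_1(\epsilon,\delta)\sim\psi_1(u)\bar V_1(\epsilon,0)$.*

*Proof.* See Appendix C. ∎

Here $\bar V_1(\epsilon,0)$ is the cost of the best staircase mechanism [9], [10]. We do not use this fact in the proofs.

**Theorem 8.** *There is an absolute $c>0$ such that, for every $d$, every $\delta>0$ and every $\epsilon\ge(2m+1)\log\frac1\delta$,*
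$$\bar V_m(\epsilon,\delta)\le(1-c)\,d\,m!/\epsilon^m.$$

*Proof.* See Appendix D. ∎

Take $\epsilon=(2m+1)\log\frac1\delta\to\infty$ and $d/\epsilon\to\infty$. Then $\psi_m(u)\to1$, so Theorem 8 and (4) show that (3) fails for $\bar V_m$. By Lemma 1, it also fails for $V_m$ when $\Delta$ grows fast enough.

## V. $(\epsilon,\delta)$-Differential Privacy for Arbitrary Parameters

For real $r\ge0$ and integers $0\le s\le\Delta$, define
$$\varphi(r)=\max\{r,\ r^m/d^{m-1}\},\qquad \theta_s=e^{-\epsilon}B_{s+\Delta}/B_s .$$

### A. Upper Bound: Staircase Mechanism

The staircase mechanism with core radius $s$ has mass function proportional to $\sum_{k\ge0}b^k\mathbf 1[\|x\|\le s+k\Delta]$. By the triangle inequality it is feasible with $\delta=0$.

**Theorem 9.** *If $\theta_s\le\frac12$, this mechanism has cost at most $C\big(\varphi(s)+\theta_s\varphi(\Delta)\big)$.*

*Proof.* See Appendix E. ∎

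### B. Lower Bound

**Theorem 10.** *There is an absolute $c_0\in(0,\frac1{48}]$ with the following property. Suppose a feasible noise has cost at most $(1-\delta)\varphi(r)/4$, where $0<r\le c_0\Delta$. Then $s=4\lfloor r\rfloor$ satisfies*
$$\theta_s\le24\,\varphi(r)/\varphi(\Delta)\le\tfrac12.$$

*Proof.* See Appendix F. ∎

### C. Comparison of Lower Bound and Upper Bounds

With an empty minimum read as $\infty$, let
$$\Phi=\begin{cases}d\Delta^m/(\epsilon+\delta)^m,&\epsilon\le1,\\[2pt] \min\Big\{d\mu_m,\ \min\limits_{s:\,\theta_s\le1/2}\big[\varphi(s)+\theta_s\varphi(\Delta)\big]\Big\},&\epsilon>1.\end{cases}$$

**Theorem 11.** *For all $\epsilon,\delta,d,\Delta$ and $m\in\{1,2\}$,*
$$c(1-\delta)\Phi\le V_m(\epsilon,\delta)\le\min\{(1-\delta)V_m(\epsilon,0),\,V_m(0,\delta)\}\le C(1-\delta)\Phi.$$

**Corollary 12.** *With absolute constants,*
$$\bar V_m(\epsilon,\delta)=\begin{cases}\Theta\big((1-\delta)\,d/(\epsilon+\delta)^m\big),&\epsilon\le d,\\ \Theta\big((1-\delta)\,d^{1-m}e^{-m\epsilon/(d+m)}\big),&\epsilon\ge d.\end{cases}$$

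*Proof of both statements.* See Appendix G. ∎

## Appendix A: Proof of Corollary 5

For $x\ge0$ let
$$f(x)=\Big(\big(1+\tfrac1u\big)e^{-\epsilon x}-\tfrac1u\Big)_+,\qquad \xi=\frac1\epsilon\log\cosh\frac\epsilon2\le\frac\epsilon8 .$$
At $\epsilon=0$ take $f(x)=(1-2\delta x)_+$ and $\xi=0$. Integration gives $T_m=\int_0^\infty mx^{m-1}f(x)\,dx$.

Put $\beta=-f'(0)=\epsilon+\frac{2\delta\epsilon}{e^\epsilon-1}$, which lies between $\epsilon+\delta$ and $2(\epsilon+\delta)$. The function $f$ is convex and log-concave with $f(0)=1$, so $(1-\beta x)_+\le f(x)\le e^{-\beta x}$. Hence $T_m\ge\beta^{-m}/3$ and $T_1\le1/\beta$.

Substitution shows that $f(\frac12+\xi)=2g(1)$ and $f(x+1)=2\Gamma(f(x)/2)$. Thus $2g(t)=f(t-\frac12+\xi)$ for $t\ge1$. For $m\in\{1,2\}$ we have $t^m-(t-1)^m=m(t-\frac12)^{m-1}$, so
$$K_m=\sum_{t\ge1}F(t-\tfrac12),\qquad F(x)=mx^{m-1}f(x+\xi).$$
This midpoint sum differs from $\int_0^\infty F$ by at most one eighth of the total variation of $F'$. That variation is at most $\beta$ for $m=1$ and at most $6$ for $m=2$. Also $0\le T_m-\int_0^\infty F\le m\xi\beta^{1-m}$. Therefore $K_m=T_m(1+O(\beta^2))$.

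Replacing $(\epsilon,\delta)$ by $(\epsilon/\Delta,\delta_\Delta)$ leaves $u$ unchanged and multiplies $T_m$ by $\Delta^m$. Theorems 2 and 3 now give the claim. ∎

## Appendix B: Proof of Theorem 6

Write $\Lambda=\log\frac1\delta$. It suffices to prove the claims along a further subsequence of any given subsequence. If $\epsilon\to0$, apply Corollary 5 at $(\epsilon,\delta)$ and at $(\epsilon,0)$.

We may therefore assume $\epsilon\ge\epsilon_0>0$, so that $\psi_m(u)\to1$. We may also assume that $M\to\infty$ or that $M$ is bounded. Constants in this appendix may depend on the sequence.

### 1) The case $M\to\infty$

Both $V_m(\epsilon,0)$ and the cost of the truncated mechanism lie between $V_m(\epsilon,\delta)$ and $d\mu_m$. So it suffices to show that every feasible noise costs at least $(1-o(1))d\mu_m$.

Symmetrize so that $X$ and $-X$ have the same law, and assume $\lambda\to\lambda_0\in[0,1]$. Let
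$$N_a(x)=\#\{i:x_i\ge a\},\qquad G(a)=\mathbb EN_a(X)/d.$$
Then $G(0)+G(1)=1$. Call a sequence of positive integers $t$ *admissible* if $\lambda^t$ has a limit in $(0,1)$, or if $t=1$ and $\lambda_0=0$. We claim that for admissible $t$ and $a\in\{0,1\}$,
$$G(a+t)\ge\lambda^t\big(G(a)-o(1)\big).\tag{5}$$

Fix an integer $j\ge1$ and put $k=\lfloor j\Delta/t\rfloor$. With constants independent of $j$,
$$cj-1\le k\le Cj\epsilon,\qquad e^{j\epsilon}\lambda^{tk}\le C,\qquad \frac{k}{d\lambda^t}\le\frac{Cj}M .\tag{6}$$
For the first kind of admissible $t$, these follow from $\Delta/t=\epsilon/\log\lambda^{-t}$, $\ j\Delta-tk<t$ and $\mu_1\le\Delta/\epsilon$. For the second kind, they follow from $k=j\Delta$, $\ \Delta=o(\epsilon)$ and $\mu_1\sim2\lambda$.

Fix $0<\gamma<\alpha\le1$, and let
$$A=\{x:N_a(x)\ge\alpha d,\ N_{a+t}(x)\le\gamma\lambda^td\}.$$
For a set $I$ of $k$ coordinates, take the points of $A$ with $x_i\ge a$ for all $i\in I$, and add $t$ to those coordinates. This shift has norm at most $j\Delta$, and its image lies in
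$$\{y:\ y_i\ge a+t\text{ for all }i\in I,\ \ N_{a+t}(y)\le\gamma\lambda^td+k\}.$$
A uniformly random $I$ lies inside a given set of $n$ coordinates with probability between $((n-k)_+/d)^k$ and $(n/d)^k$. Averaging (2) over $I$ therefore gives
$$\mathcal P(A)\,(\alpha-k/d)^k\le e^{j\epsilon}(\gamma\lambda^t+k/d)^k+je^{j\epsilon}\delta.$$
By (6), eventually
$$\mathcal P(A)\le C(\gamma/\alpha)^{(cj-1)/2}+je^{j\epsilon}(2/\alpha)^{Cj\epsilon}\delta.$$
The last term tends to zero because $\epsilon=o(\Lambda)$. As $j$ is arbitrary, $\mathcal P(A)\to0$.

For fixed $\eta>0$, finitely many such sets $A$ cover the event $N_a/d-N_{a+t}/(\lambda^td)>\eta$. This difference is at most $1$, so its expectation is at most $\eta+o(1)$. This proves (5).

Let $t$ be admissible. By (5),
$$G(t)\ge\lambda^t(G(0)-o(1)),\qquad G(t)\ge\lambda^{t-1}(G(1)-o(1)).$$
The second bound is trivial for $t=1$, and otherwise $t-1$ is admissible. Combining the two,
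$$G(t)\ge(1-o(1))\,\frac{\lambda^t}{1+\lambda}.$$
The fraction on the right is the tail of the discrete Laplacian distribution. The cost of $X$ is $2d\sum_{t\ge1}(t^m-(t-1)^m)G(t)$, and there are three cases.

- If $\lambda_0=0$, the term $t=1$ suffices, because $\mu_m\sim2\lambda$.
- If $0<\lambda_0<1$, apply Fatou's lemma to the series.
- If $\lambda_0=1$, write the cost as $d(\Delta/\epsilon)^m\int_0^\infty mx^{m-1}\,2G(\lceil x\Delta/\epsilon\rceil)\,dx$. By Fatou's lemma the integral is at least $m!-o(1)$.

In each case the cost is at least $(1-o(1))d\mu_m$.

### 2) The case of bounded $M$

Let $Z=\sum_x\lambda^{\|x\|}=\big(1+\frac{2\lambda}{1-\lambda}\big)^d$. We first prove (3) under the extra assumption
$$\log Z=o(\Lambda).\tag{7}$$

Take a feasible $\mathcal P$ whose cost is $(1+o(1))V_m(\epsilon,\delta)$ and at most $2d\mu_m$. Then $\mathbb E\|X\|\le6d\mu_1=O(\Delta)$. For $m=2$ this uses $\|x\|\le\mathcal L_2(x)$ when $\lambda\le\frac12$, and $\|x\|^2\le d\mathcal L_2(x)$ otherwise. Define
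$$p(x)=\min\{\mathcal P(x),\ \delta^{-1/2}\lambda^{\|x\|}\},\qquad h(x)=\max_{\|v\|\le\Delta}\big(b\,p(x+v)-p(x)\big)_+ .$$
We have $p(x)=\mathcal P(x)$ for $\|x\|\le\Delta\Lambda/(2\epsilon)$, so $\sum p\to1$ by Markov's inequality.

Since $b\lambda^{\|x+v\|}\le\lambda^{\|x\|}$, we have $h(x)\le\delta^{-1/2}\lambda^{\|x\|}$ and
$$\big(b\,p(x+v)-p(x)\big)_+\le\big(b\,\mathcal P(x+v)-\mathcal P(x)\big)_+ .$$
By (1), the right side sums over $x$ to at most $b\delta$. Hence $\sum h\le bB_\Delta\delta\le Z\delta$.

The kernel $\kappa(x)=\lambda^{\|x\|}/(1-b)$ satisfies $\mathbf 1[x=0]+b\kappa(x+v)\le\kappa(x)$ for $\|v\|\le\Delta$. So $q=p+h*\kappa$ satisfies
$$b\,q(x+v)\le p(x)+h(x)+b\,(h*\kappa)(x+v)\le q(x).$$
After normalization, $q$ is therefore feasible for $(\epsilon,0)$.

By $\mathcal L_m(x+y)\le2\mathcal L_m(x)+2\mathcal L_m(y)$ and the Cauchy–Schwarz inequality,
$$\sum\mathcal L_m\cdot(h*\kappa)\le\frac{2Z}{1-b}\Big(\sum\mathcal L_mh+d\mu_m\sum h\Big)\le\frac{2Z^2d}{1-b}\Big(\delta^{1/4}\sqrt{\mu_{2m}}+\delta\mu_m\Big).$$
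Here $d\le B_\Delta\le e^\epsilon Z$ and $\mu_m\le\mu_{2m}\le48(1-\lambda)^{-4}\le48Z^4$. By (7), the added cost is at most $e^{-\Lambda/4+o(\Lambda)}$. On the other hand, (1) with $S=\{0\}$ gives
$$V_m(\epsilon,\delta)\ge\frac{1-\delta}{1+e^\epsilon}=e^{-o(\Lambda)}.$$
Hence $V_m(\epsilon,0)\le(1+o(1))V_m(\epsilon,\delta)$, which gives (3).

It remains to remove (7). If $\Delta=O(\epsilon)$, then $\log Z\le2d\mu_1=2M\Delta=O(\epsilon)$, so (7) holds.

Otherwise we may assume $\Delta/\epsilon\to\infty$, and then $d=M\Delta\sinh(\epsilon/\Delta)=O(\epsilon)$. At any sensitivity $\Delta'$ we have $M\le d/\epsilon=O(1)$ and $Z\le(1+2\Delta'/\epsilon)^d$. So (7), and with it (3), holds at all sensitivities up to
$$\Delta_0=\big\lceil d\,e^{\sqrt{\epsilon\Lambda}/d}\big\rceil .$$

Suppose $\Delta>\Delta_0$. For a feasible real noise, let $r=4d(\mathbb E\mathcal L_m/d)^{1/m}\ge4\mathbb E\|X\|$. Apply the privacy constraint to the ball of radius $r$, and average over $v$ uniform in the unit ball. This gives $\frac34\le e^\epsilon r^d+\delta$, so eventually $\bar U\ge e^{-\epsilon/d}/(8d)$.

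Thus $\Delta_0\bar U\to\infty$ and $d/\Delta_0\to0$. By Lemma 1, $V_m\sim\Delta'^m\bar V_m$ at both sensitivities $\Delta'\in\{\Delta_0,\Delta\}$, and at both $(\epsilon,\delta)$ and $(\epsilon,0)$. So (3) transfers from $\Delta_0$ to $\Delta$. ∎

## Appendix C: Proof of Theorem 7

Theorem 6 covers bounded $\epsilon$. Passing to a subsequence, assume that $\epsilon\to\infty$, so that $\psi_1(u)\to1$, and that $\epsilon/d$ is bounded or tends to infinity.

Mix the uniform distributions on the balls of radii $\rho+k$, $k\ge0$, with weights proportional to $b^k(\rho+k)^d$. This real staircase is feasible with $\delta=0$. Its $k$th weight is at most $\theta^k$, where $\theta=b(1+1/\rho)^d$. So if $\theta<1$,
$$\bar V_1(\epsilon,0)\le\frac d{d+1}\Big(\rho+\frac\theta{(1-\theta)^2}\Big).\tag{8}$$

### 1) The case of bounded $\epsilon/d$

Here $d\to\infty$, so the hypothesis gives $\delta\le e^{-\epsilon}$. Let
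$$z=e^{-\epsilon/d},\qquad r=\frac z{1-z},\qquad n=d(1-z).$$
Then $r$ is bounded away from zero, $n\le\epsilon$ and $n\to\infty$. Fix a small $\eta>0$. With $\rho=(1+\eta)r$, concavity of the logarithm gives $\log\theta\le-n\eta/(1+\eta)$. Hence $\bar V_1(\epsilon,0)\le(1+\eta+o(1))r$.

For the lower bound, put $a=n/(1-\eta)$. Let $t_1,\dots,t_d$ be independent, each equal to zero with probability $z$ and otherwise exponential with rate $a$. Integration gives
$$\mathbb E\big[e^{a(1+1/r)t_i}\mathbf 1[t_i\le y]\big]=z\,e^{ay/r}\qquad(y\ge0).\tag{9}$$
Call $t$ *good* if $\big|\|t\|-(1-\eta)\big|\le\eta^2$ and $t$ has at most $1.1\epsilon$ nonzero coordinates. By Chebyshev's inequality, $t$ is good with probability $1-o(1)$.

Let $S=\{x:\|x\|\le(1-2\eta)r\}$ and fix a good $t$. Partition $S$ by the signs of $x_i$ on the support of $t$, counting zero as positive. Shift each part by moving coordinate $i$ a distance $t_i$ in the direction of its sign. These shifts have norm at most one. The images are disjoint and lie in
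$$F_t=\{y:\ |y_i|\ge t_i\text{ for all }i,\ \ \|y\|\le(1-2\eta)r+1-\eta+\eta^2\}.$$
Therefore $\mathcal P(S)\le e^\epsilon\mathcal P(F_t)+2^{1.1\epsilon}\delta$.

For any fixed $y$, (9) gives
$$\Pr[t\text{ good},\ y\in F_t]\le z^d\exp\big(a[-\eta+\eta^2(1+2/r)]\big)\le e^{-\epsilon-\eta n/2},$$
provided $\eta$ is small enough. Averaging over $t$,
$$(1-o(1))\,\mathcal P(S)\le e^{-\eta n/2}+(2^{1.1}/e)^\epsilon\to0.$$
So $\bar V_1(\epsilon,\delta)\ge(1-2\eta-o(1))r$. Now let $\eta\to0$.

### 2) The case $\epsilon/d\to\infty$

Let $\gamma=(db)^{1/(d+1)}$, which tends to zero. With $\rho=(1+\eta)\gamma$, eventually $\theta\le b/\gamma^d=\gamma/d$. So (8) gives $\bar V_1(\epsilon,0)\le(1+\eta+o(1))\gamma$ for every $\eta>0$.

Let $w(x)=(\gamma-\|x\|)_+$. Integrating the privacy constraint over the level sets of $w$ gives
$$\mathbb Ew(X)\le e^\epsilon\,\mathbb Ew(X-v)+\gamma\delta .$$
Normalize volume so that the unit ball has volume one. Then $\int w=db/(d+1)$. Draw $v$ with density proportional to $\|v\|$ on $\sqrt\gamma\le\|v\|\le1$. This density is at most $\frac{(d+1)\|v\|}{d(1-\gamma)}$. Averaging over $v$,
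$$\gamma(1-\delta)\le\mathbb E\Big[\min\{\|X\|,\gamma\}+\frac{\|X\|+\gamma}{1-\gamma}\,\mathbf 1\big[\|X\|\ge\sqrt\gamma-\gamma\big]\Big]\le(1+o(1))\,\mathbb E\|X\|.$$
Hence $\bar V_1(\epsilon,\delta)\ge(1-o(1))\gamma$. ∎

## Appendix D: Proof of Theorem 8

Let $x_0=\log2$, and let $\kappa$ be a large constant. Let $Y$ have density
$$f(x)\propto\exp\big(-|x|+\kappa^{-1}\mathbf 1[|x|\le x_0]\big),$$
and put $\ell_t(x)=\log\frac{f(x)}{f(x+t)}$. We claim that
$$\mathbb E\,e^{\kappa\ell_t(Y)}\le e^{\kappa|t|}\qquad\text{for all real }t.\tag{10}$$
By symmetry take $t>0$. Then
$$\kappa(\ell_t(x)-t)=-2\kappa\min\{t,(-x)_+\}+\mathbf 1[|x|\le x_0]-\mathbf 1[|x+t|\le x_0].$$

For large $\kappa$ we have $\sup f\le0.6$ and $\Pr[Y<-0.1]\ge0.4$. So for $t\le0.1$,
$$\mathbb Ee^{\kappa(\ell_t-t)}\le1+0.6(e-1)t-0.4(1-e^{-2\kappa t}).$$
The right side is convex in $t$, equals $1$ at $t=0$, and is less than $1$ at $t=0.1$.

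For $t\ge0.1$,
$$\mathbb Ee^{\kappa(\ell_t-t)}\le e\,\mathbb E\big[e^{-2\kappa\min\{0.1,|Y|\}};\,Y<0\big]+\tfrac12+(e-1)\Pr[0\le Y\le x_0].$$
The right side does not depend on $t$, and it tends to $\frac12+\frac{e-1}4<1$ as $\kappa\to\infty$. This proves (10).

Add independent copies of $Y/D$ to the coordinates, where $D=\epsilon\big(1-\frac1{(2m+1)\kappa}\big)$. For $\|v\|\le1$, the log-likelihood ratio $\ell=\sum_i\ell_{Dv_i}(Y_i)$ satisfies $\mathbb Ee^{\kappa\ell}\le e^{\kappa D}$ by (10). Thus
$$\Pr[\ell>\epsilon]\le e^{-\epsilon/(2m+1)}\le\delta.$$
Since $\mathcal P(S)\le e^\epsilon\mathcal P(S+v)+\Pr[\ell>\epsilon]$, the mechanism is feasible.

Expanding in $1/\kappa$ gives $\mathbb E|Y|^m=m!\,(1-a_m/\kappa+O(\kappa^{-2}))$, where
$$a_1=x_0e^{-x_0}>0.34,\qquad a_2=\big(x_0+\tfrac12x_0^2\big)e^{-x_0}>0.46.$$
The cost is therefore
$$\frac{d\,m!}{\epsilon^m}\Big(1-\frac1\kappa\Big(a_m-\frac m{2m+1}\Big)+O(\kappa^{-2})\Big).$$
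Since $a_1>\frac13$ and $a_2>\frac25$, a large absolute constant $\kappa$ proves the theorem. ∎

## Appendix E: Proof of Theorem 9

The generating function of $B_n$ is $(1+z)^d/(1-z)^{d+1}$. Differentiating it gives $nB_n=(2d+1)B_{n-1}+(n-1)B_{n-2}$. Expanding it gives $B_n=\sum_j\binom dj\binom{n+d-j}d$. The first identity yields the upper bound below, and the second, term by term, yields the lower bound:
$$1+\frac dn\le\rho_n:=\frac{B_n}{B_{n-1}}\le1+\frac{2d}n .\tag{11}$$

Convolution preserves log-concavity of nonnegative sequences without internal zeros [16], so $B_n$ is log-concave. The staircase is thus a mixture of uniform distributions on the balls of radii $s+k\Delta$, with weights at most $b^kB_{s+k\Delta}/B_s\le\theta_s^k$.

Let $X$ be uniform on the ball of radius $n\ge1$. For $1\le t\le n$,
$$\Pr[X_1\ge t]\le B_{n-t}/B_n\le(1+d/n)^{-t}.$$
Summing gives $\mathbb EX_1^2\le\frac{2n}d(1+\frac{2n}d)$. So for either $m$, the cost of $X$ is at most $6\varphi(n)$, and this also holds for $n=0$. The staircase therefore costs at most
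$$6\varphi(s)+6\varphi(\Delta)\sum_{k\ge1}(k+1)^2\theta_s^k\le C\big(\varphi(s)+\theta_s\varphi(\Delta)\big).\qquad∎$$

## Appendix F: Proof of Theorem 10

Put $\tau=1-\delta$ and $n=\lfloor r\rfloor$. On $\mathbb Z^d$ we have $\mathcal L_m(x)\ge\varphi(\|x\|)$, so Markov's inequality gives
$$\Pr[\|X\|>r]\le\tau/4,\qquad\Pr[\|X\|\ge\Delta/4]\le4\tau\varphi(r)/\varphi(\Delta).$$

Let $v$ be uniform on $H=\{v\in\mathbb Z^d:\Delta/2<\|v\|\le\Delta\}$. By (11), $B_\Delta\ge\frac32B_{\lfloor\Delta/2\rfloor}$, so $|H|\ge B_\Delta/3$. Define
$$S_v=\Big\{x:\ \|x\|\le r,\ \sum_{i:\,v_i\ne0}|x_i|\le r\Delta/d\Big\}.$$
If $d\le\Delta$, the second condition follows from the first. If $d>\Delta$, then $\varphi(r)=r$ and $\Pr[v_i\ne0]\le\Delta/d$, so the second condition fails with probability at most $\tau/4$. In both cases $\mathbb E_v\mathcal P(S_v)\ge1-\tau/2$.

Let $N=\max_y\#\{v\in H:y-v\in S_v\}$. Every point of $S_v+v$ has norm between $\Delta/4$ and $2\Delta$. Averaging (1) over $v$ gives
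$$\frac\tau2\le e^\epsilon\cdot\frac{3N}{B_\Delta}\cdot\frac{4\tau\varphi(r)}{\varphi(\Delta)}.$$
Since $\varphi(r)/\varphi(\Delta)\le r/\Delta\le\frac1{48}$, it remains to prove
$$N\le\frac{B_\Delta B_{4n}}{B_{\Delta+4n}}=\prod_{i=1}^{4n}\frac{\rho_i}{\rho_{\Delta+i}} .\tag{12}$$
If $n=0$, both sides equal one. Assume $n\ge1$.

*The case $d\le\Delta$.* Here $N\le B_n=\prod_{i\le n}\rho_i$. For small $c_0$, (11) gives
$$\prod_{i=n+1}^{4n}\rho_i\ge\Big(1+\frac{3d}{4n}\Big)^n\ge\Big(1+\frac{80d}\Delta\Big)^n\ge\Big(1+\frac{2d}\Delta\Big)^{4n}\ge\prod_{i=1}^{4n}\rho_{\Delta+i}.$$
This proves (12).

*The case $d>\Delta$.* By (11), a ball of integer radius $j$ in $\mathbb Z^D$ has at most $\binom{2D+j}j$ points. So a ball of real radius $0<J\le D$ has at most $(3eD/J)^J$ points.

Fix $y$, and count the possible $x=y-v\in S_v$. On the support of $y$, which has at most $2\Delta$ coordinates, $x$ has norm at most $n$. Off that support $x_i=-v_i$, so that part of $x$ has norm at most $r\Delta/d\le2nz$, where $z=\Delta/d<1$. Using $z^{-4z}<5$,
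$$N\le\Big(\frac{6e\Delta}n\Big)^n\Big(\frac{3e\Delta}{2nz^2}\Big)^{2nz}\le\big(C(\Delta/n)^3\big)^n.$$
By (11), each factor on the right of (12) is at least $\frac{d/(4n)}{3d/\Delta}=\frac\Delta{12n}$. Since $\Delta/n\ge1/c_0$, (12) holds for small $c_0$. ∎

## Appendix G: Proofs of Theorem 11 and Corollary 12

Put $\tau=1-\delta$. Mixing an $(\epsilon,0)$-feasible noise with mass $\delta$ at the origin gives $V_m(\epsilon,\delta)\le\tau V_m(\epsilon,0)$. Clearly also $V_m(\epsilon,\delta)\le V_m(0,\delta)$. This is the middle inequality of Theorem 11.

### 1) The case $\epsilon\le1$

We have $V_m(\epsilon,0)\le2d(\Delta/\epsilon)^m$. Since $|Y_{0,\delta/\Delta}|\le\Delta/\delta$, we also have $V_m(0,\delta)\le d(\Delta/\delta)^m$. For $\delta>\frac12$, mixing a $(0,\frac12)$-feasible noise with mass $2\delta-1$ at the origin gives $V_m(0,\delta)\le2\tau d(2\Delta)^m$. Together these prove the last inequality.

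When $\epsilon+\delta$ is below a small absolute constant, the first inequality follows from Corollary 5. Otherwise apply (1) to $\{|x_i|<\Delta/2\}$, shifted by $\Delta$ in coordinate $i$. This gives $\Pr[|X_i|\ge\Delta/2]\ge\tau/(1+e)$ for every $i$, which suffices.

### 2) The case $\epsilon>1$

The last inequality follows from Theorem 9 and the Laplacian mechanism. For the first, take a feasible noise of finite cost, and write that cost as $\tau\varphi(r)/4$. We must show $\Phi\le C\varphi(r)$.

If $r\le c_0\Delta$, Theorem 10 gives $\Phi\le\varphi(4r)+24\varphi(r)\le40\varphi(r)$.

Suppose $r>c_0\Delta$, and put $\sigma=r/d$ and $\zeta=1/(e^{\epsilon/\Delta}-1)$. Since $\mu_1\le2\zeta$ and $\mu_2=2\zeta(1+\zeta)$, we have $\Phi\le d\mu_m\le4\varphi(d\zeta)$. So it suffices to show $\zeta\le C\sigma$. If $\sigma>c_0\Delta$, this follows from $\zeta\le\Delta/\epsilon\le\Delta$.

Otherwise $k=\lfloor c_0\Delta/\sigma\rfloor$ satisfies $1\le k<d$. The $k$ coordinates of smallest cost form a feasible noise in dimension $k$, of cost at most $\tau k\max\{\sigma,\sigma^m\}/4$. Apply Theorem 10 in dimension $k$ with radius $k\sigma$. The conclusion $\theta_s\le1$, together with (11), gives
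$$e^\epsilon\ge\Big(1+\frac k{2\Delta}\Big)^\Delta .$$
Hence $\zeta\le2\Delta/k\le4\sigma/c_0$. This proves Theorem 11. ∎

### 3) Real-valued queries

Let $\Delta\to\infty$ in Theorem 11 and use Lemma 1. The case $\epsilon\le1$ is immediate, so let $\epsilon>1$.

After division by $\Delta^m$, the Laplacian term of $\Phi$ tends to $d\,m!/\epsilon^m$. If $s/\Delta\to\gamma\in[0,1]$, the staircase term tends to $d^{1-m}(\gamma^m+\theta)$, where $\theta=e^{-\epsilon}(1+1/\gamma)^d$. With $\gamma_0=e^{-\epsilon/(d+m)}$, this is always at least $d^{1-m}\gamma_0^m$.

- If $\epsilon\le d/2$, no $\gamma$ has $\theta\le\frac12$, so only the Laplacian term is present.
- If $d/2\le\epsilon\le6d$, the Laplacian term and $d^{1-m}\gamma_0^m$ both have order $d^{1-m}$.
- If $\epsilon\ge6d$, the Laplacian term is at least $c\,d^{1-m}\gamma_0^m$. The choice $\gamma=4\gamma_0\le1$ gives $\theta\le\gamma_0^m/2<\frac12$ and attains this order.

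This proves Corollary 12. ∎

## References

[1] C. Dwork, F. McSherry, K. Nissim and A. Smith, "Calibrating noise to sensitivity in private data analysis," TCC, 2006.

[2] C. Dwork, K. Kenthapadi, F. McSherry, I. Mironov and M. Naor, "Our data, ourselves: Privacy via distributed noise generation," EUROCRYPT, 2006.

[3] Q. Geng and P. Viswanath, "Optimal noise adding mechanisms for approximate differential privacy," arXiv:1305.1330.

[4] Q. Geng, W. Ding, R. Guo and S. Kumar, "Privacy and utility tradeoff in approximate differential privacy," arXiv:1810.00877.

[5] A. Selvi, H. Liu and W. Wiesemann, "Differential privacy via distributionally robust optimization," arXiv:2304.12681.

[6] J. Awan and A. Ramasethu, "Optimizing noise for $f$-differential privacy via anti-concentration and stochastic dominance," arXiv:2308.08343.

[7] J. Awan and J. Dong, "Log-concave and multivariate canonical noise distributions for differential privacy," arXiv:2206.04572.

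[8] Q. Geng and P. Viswanath, "The optimal mechanism in differential privacy," arXiv:1212.1186.

[9] A. Kulesza, A. T. Suresh and Y. Wang, "General staircase mechanisms for optimal differential privacy," AISTATS, 2025.

[10] J. Melbourne, M. Diaz and S. Asoodeh, "Staircase mechanisms: Optimal additive noise for differential privacy in any dimension," arXiv:2601.14597.

[11] Y. Wei, A. Bienstock and A. Polychroniadou, "Asymptotic optimality of the high-dimensional Gaussian mechanism and improved low-dimensional mechanisms for differential privacy," arXiv:2606.08681.

[12] M. Hardt and K. Talwar, "On the geometry of differential privacy," arXiv:0907.3754.

[13] Y. Lin, E. Wang, Y.-A. Ma and Y.-X. Wang, "Purifying approximate differential privacy with randomized post-processing," arXiv:2503.21071.

[14] S. Verdú, "The exponential distribution in information theory," *Problems of Information Transmission*, vol. 32, 1996.

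[15] I. Mironov, "Rényi differential privacy," IEEE CSF, 2017.

[16] S. G. Hoggar, "Chromatic polynomials and logarithmic concavity," *J. Combin. Theory Ser. B*, vol. 16, 1974.
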